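\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\LS}{\operatorname{LS}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}

\title{All admissible large sets\\of three designs\\of strength at most three exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $t\leq 3$, a large set $\LS[3](t,k,v)$ exists whenever the divisibility conditions hold.
This settles Khosrovshahi's conjecture for these strengths.
For $t=4$, we show that the conjecture is equivalent to the existence of five large sets on $31$ points.

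A known recursion based on joins reduces the problem to an infinite family of root cases, which we construct in two ways.
Those on at least $84$ points come from a rounding procedure whose error is absorbed by small partitionable sets.
Those on $30$ points come from orbits of $\PGL(2,29)$, some of which have to be cut apart along trades.
\end{abstract}

\section{Introduction}
Let $V$ be a set of $v$ points.
A \emph{(simple) $t$-$(v,k,\lambda)$ design} is a set of $k$-subsets of $V$, the \emph{blocks}, which covers every $t$-subset of $V$ exactly $\lambda$ times.
A \emph{large set} $\LS[N](t,k,v)$ is a partition of the set of all $k$-subsets of $V$ into $N$ such designs with a common value of $\lambda$.
It can only exist if
\begin{equation}\label{eq:adm}
  N \mid \binom{v-i}{k-i}\qquad\text{for all } i\in\{0,\ldots,t\}.
\end{equation}
Parameters satisfying \eqref{eq:adm} are called \emph{admissible}.

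For $t=1$, admissibility is sufficient by Baranyai's theorem \cite{Bar75}.
This fails for $t=2$, as there is no $\LS[5](2,3,7)$.
Hartman \cite{Har87} conjectured that admissibility is always sufficient for $N=2$, and Ajoodani-Namini \cite{Aj98} proved this for $t=2$.
The corresponding conjecture for $N=3$ is due to Khosrovshahi, see \cite{Tay05,KT06}.

As far as we know, Khosrovshahi's conjecture has not been settled for any strength $t\geq 2$.
Computer constructions and recursions have established it for $t\leq 4$ and $k\leq 8$, for $t=2$ and $k\leq 80$, and for some further families of block sizes, see \cite{LMW01,KT03,Tay05,LOTW07} and the survey \cite{KT06}.
The asymptotic theorems of Lovett, Rao and Vardy \cite{LRV} and of Keevash \cite{Kee18} together leave only finitely many possible exceptions for each $t$, but they involve unspecified constants.

We show that there are no exceptions for $t\leq 3$.

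\begin{theorem}\label{thm:main}
Let $0\leq t\leq k\leq v$ be integers such that $\LS[3](t,k,v)$ is admissible.
Assume that
\begin{enumerate}
  \item[(i)] $t\leq 3$, or
  \item[(ii)] $t=4$ and an $\LS[3](4,k',31)$ exists for each $k'\in\{9,\ldots,13\}$.
\end{enumerate}
Then an $\LS[3](t,k,v)$ exists.
\end{theorem}

The five parameter sets in (ii) are admissible, so their existence is equivalent to the conjecture for $t=4$.
We have not been able to construct them.
Apart from two known large sets on $13$ points, the proof does not depend on a computer.

\section{Preliminaries}
The set of all $k$-subsets of $V$ is denoted by $\binom{V}{k}$.
We write a subset of $V$ as the product of its points, and a real function $f$ on $\binom{V}{k}$ as the polynomial $\sum_B f(B)B$.
A set of blocks is identified with its characteristic function.
Let $\|f\|=\sum_B|f(B)|$.
For $0\leq j\leq k$, we define a function $\partial_jf$ on $\binom{V}{j}$ by
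\[
  \partial_jf(S)=\sum_{B\supseteq S}f(B).
\]
Thus $\B$ is a $t$-design if and only if $\partial_t\B$ is constant.
For $i\leq j\leq k$ we have $\partial_i\partial_jf=\binom{k-i}{j-i}\partial_if$, so $\partial_jf$ determines $\partial_if$.

A \emph{$j$-cube} is a product $P=\pm(a_1-b_1)\cdots(a_j-b_j)$ with $2j$ distinct points.
The $0$-cubes are $\pm1$.
If $F$ is a set of $k-j$ further points, then $PF$ is a signed sum of $2^j$ blocks, and
\begin{equation}\label{eq:cube}
  \partial_i(PF)=0\quad(i<j),\qquad
  \partial_j(PF)=P,\qquad
  \|\partial_l(PF)\|=2^j\binom{k-j}{l-j}\quad(l\geq j).
\end{equation}
Indeed, the blocks containing a set which misses one of the pairs $\{a_s,b_s\}$ cancel in pairs.
For $j=t+1$, the functions $PF$ are the minimal trades of strength $t$.

An $\LS[3](t,k,v)$ yields the \emph{dual} $\LS[3](t,v-k,v)$ and, for $t\geq1$, the \emph{derived} $\LS[3](t-1,k-1,v-1)$ and the \emph{residual} $\LS[3](t-1,k,v-1)$.
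An $\LS[3](t,k-1,v-1)$ and an $\LS[3](t,k,v-1)$ combine to an $\LS[3](t,k,v)$.
For these standard facts, see \cite{KT06}.

A set of blocks is \emph{$(3,t)$-partitionable} if it can be colored with three colors such that every set of at most $t$ points lies in equally many blocks of each color.
For $t=-1$ this condition is void.
A disjoint union of $(3,t)$-partitionable sets is $(3,t)$-partitionable, and an $\LS[3](t,k,v)$ exists if and only if $\binom{V}{k}$ is $(3,t)$-partitionable.
The \emph{join} of sets of blocks $\A$ and $\B$ on disjoint point sets $X$ and $Y$ is $\A*\B=\{A\cup B\mid A\in\A,\ B\in\B\}$.
The following lemma is due to Ajoodani-Namini and Khosrovshahi \cite{AK94}.

\begin{lemma}[Basic Lemma]\label{lem:basic}
If $\A$ is $(3,t_1)$-partitionable and $\B$ is $(3,t_2)$-partitionable, then $\A*\B$ is $(3,t_1+t_2+1)$-partitionable.
\end{lemma}

\begin{proof}
Take the colors from $\mathbb{Z}/3\mathbb{Z}$ and give $A\cup B$ the sum of the colors of $A$ and $B$.
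A set of at most $t_1+t_2+1$ points has at most $t_1$ points in $X$ or at most $t_2$ points in $Y$.
In both cases, the blocks containing it are evenly distributed over the colors.
\end{proof}

The next two statements belong to the theory of root cases \cite{KT03,KT06}, and we include their short proofs.
The second proof is the version for sets of the induction along avoiding joins in \cite{BKKL,KLW}.
Once a modulus $M$ is fixed, $\bar n\in\{0,\ldots,M-1\}$ denotes the remainder of $n$.

\begin{lemma}\label{lem:adm}
If $\LS[3](t,k,v)$ is admissible, then $t\leq\bar v<\bar k$ modulo some power $M$ of $3$.
\end{lemma}

\begin{proof}
As $3$ divides $\binom{v}{k}$, Lucas' theorem gives a power $M$ of $3$ with $\bar v<\bar k$.
Take the largest one and write $v=aM+\bar v$ and $k=bM+\bar k$.
By maximality, each ternary digit of $a$ is at least the corresponding digit of $b$, and the last digit is strictly larger.
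Let $s=\bar v+1$.
Then $v-s=(a-1)M+(M-1)$, so $\binom{v-s}{k}$ is not divisible by $3$ by Lucas' theorem.
Since $\binom{v-s}{k}=\sum_{i=0}^s(-1)^i\binom{s}{i}\binom{v-i}{k-i}$, admissibility forces $s>t$.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $M>t+1$ and assume that an $\LS[3](t,k,M+t)$ exists for all $t<k<M$.
Then an $\LS[3](t,k,v)$ exists for all $0\leq k\leq v$ with $t\leq\bar v<\bar k$ modulo $M$.
\end{proposition}

\begin{proof}
We use induction on $v$.
If $\bar v>t$, we combine an $\LS[3](t,k-1,v-1)$ and an $\LS[3](t,k,v-1)$.
The case $v=M+t$ is the assumption.
So let $\bar v=t$ and $v\geq 2M+t$.
The remainder of $v-k$ is $M+t-\bar k>t$.
By duality we may therefore assume $k\leq v/2$, and then $v-k\geq M$.

Let $V=\{1,\ldots,v\}$.
Sorting the blocks by the position $M+i$ of the $M$-th point they miss gives the partition
\[
  \binom{V}{k}=\bigcup_{i=0}^k\binom{\{1,\ldots,M+i-1\}}{i}*\binom{\{M+i+1,\ldots,v\}}{k-i}.
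\]
If $\bar\imath>t$, the first factor is $(3,t)$-partitionable by induction.
Now let $\bar\imath\leq t$.
The second factor is $(3,t-\bar\imath)$-partitionable, as we can derive an $\LS[3](t,k-i+\bar\imath,v-M-i+\bar\imath)$ exactly $\bar\imath$ times.
The first factor is $(3,\bar\imath-1)$-partitionable.
This is void for $\bar\imath=0$.
Otherwise, we derive an $\LS[3](t,i-\bar\imath+t+1,M+i-\bar\imath+t)$ exactly $t+1-\bar\imath$ times.
The latter large set exists by induction, because $M+i-\bar\imath+t\leq M+k-\bar k+t<v$.
By Lemma~\ref{lem:basic}, each of the joins is $(3,t)$-partitionable.
\end{proof}

\section{The method of absorption}
In this section we construct the root cases of strength $4$ on at least $85$ points.
Almost all blocks will be grouped into small joins.
The remaining blocks are colored in a nearly balanced way, and the error is removed by recoloring at most one block in each join.

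The nearly balanced coloring is obtained by iterated rounding in the manner of Beck and Fiala \cite{BF81}.

\begin{lemma}\label{lem:round}
Let $k\geq4$, $\A\subseteq\binom{V}{k}$ and $\alpha\in[0,1]$.
There is a subset $\A'\subseteq\A$ with
\[
  \|\partial_j(\alpha\A-\A')\|\leq\binom{v}{j}\binom{k}{j}\qquad\text{for all } j\in\{0,\ldots,4\}.
\]
\end{lemma}

\begin{proof}
Let $x_5=\alpha\A$.
For $j=4,\ldots,0$, consider the polytope of all $x\in[0,1]^{\A}$ which satisfy $\partial_jx=\partial_jx_{j+1}$ and agree with $x_{j+1}$ in its integral coordinates.
Let $x_j$ be a vertex of this polytope.
Then $\partial_jx_j=\partial_j(\alpha\A)$, and at most $\binom{v}{j}$ coordinates of $x_j$ are not integral.
Rounding $x_0$ gives a set $\A'$ which differs from $x_j$ only in these coordinates, in each by at most $1$.
\end{proof}

To remove the error, we need a quantitative form of the theorem of Graver and Jurkat \cite{GJ73} that trades are generated by cubes.
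Fix a set $Q$ of seven points of $V$.
A cube is called \emph{anchored} if each of its pairs $\{a_s,b_s\}$ meets $Q$.
Let
\[
  (c_0,c_1,c_2,c_3,c_4)=(1,1,2,9,760).
\]

\begin{lemma}\label{lem:cubes}
Let $j\in\{0,\ldots,4\}$ and let $h$ be an integral function on $\binom{V}{j}$.
If $j\geq1$, assume $\partial_{j-1}h=0$.
Then $h$ is a sum of at most $c_j\|h\|$ anchored $j$-cubes.
\end{lemma}

\begin{proof}
The case $j=0$ is clear.
Define $c(j,1)=j/2$ and $c(j-1,j)=0$, and
\[
  c(j,r)=c(j,r-1)\bigl(1+2^{r-1}c(j-1,r)\bigr)\qquad\text{for } 2\leq r\leq j.
\]
We prove the following claim by induction on $j+r$.
\begin{quote}
Let $1\leq r\leq j$, let $X\subseteq V$ contain at least $j+r-2$ points of $Q$, and let $h$ be an integral function on $\binom{X}{j}$ with $\partial_{r-1}h=0$.
Then $h$ is a sum of at most $c(j,r)\|h\|$ terms $PF$ on $X$, where $P$ is an $r$-cube in which at least $r-1$ pairs meet $Q$, and $F$ consists of $j-r$ further points.
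\end{quote}
For $r=1$, the function $h$ is a sum of $\|h\|/2$ differences of two $j$-sets.
Exchanging one point at a time writes each difference as a sum of at most $j$ terms.

For $r\geq2$, choose $q\in X\cap Q$ and write $h=h_0+qh_1$, where $h_0$ and $h_1$ live on $X\setminus\{q\}$.
Evaluating $\partial_{r-1}h=0$ at the sets containing $q$ gives $\partial_{r-2}h_1=0$.
Evaluating $\partial_{r-2}h=0$ at the sets not containing $q$ then gives $\partial_{r-2}h_0=0$.
So $h_0$ is a sum of at most $c(j,r-1)\|h_0\|$ terms with $r-1$ pairs.
In each term, we replace one point $x$ of $F$ by $x-q$.
The new terms have the required form, and their sum $h'$ satisfies $\partial_{r-1}h'=0$ by \eqref{eq:cube}.
Moreover, $h-h'=qh''$ with
\[
  \partial_{r-1}h''=0\qquad\text{and}\qquad\|h''\|\leq\|h_1\|+2^{r-1}c(j,r-1)\|h_0\|.
\]
If $r=j$, then $h''=0$.
Otherwise, we apply the claim to $h''$ and multiply the resulting terms by $q$.
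As $c(j-1,r)\leq c(j,r)$, the total number of terms is at most $c(j,r)\|h\|$.
This proves the claim.

For $j=1,2,3,4$ we get $c(j,j)=\frac12,1,\frac92,380$.
If one of the resulting $j$-cubes has a pair $\{a,b\}$ missing $Q$, it involves at most six points of $Q$.
With an unused point $q\in Q$, the identity $a-b=(a-q)-(b-q)$ splits it into two anchored cubes.
Hence $2c(j,j)\|h\|=c_j\|h\|$ cubes suffice.
\end{proof}

\begin{proposition}\label{prop:large}
Let $M\geq27$ be a power of $3$, $v=3M+4$ and $M\leq k\leq M+4$.
Then an $\LS[3](4,k,v)$ exists.
\end{proposition}

\begin{proof}
By Lucas' theorem, the parameters are admissible.
We split $V\setminus Q$ into $M-1$ \emph{columns} of three points each, and fix an order of the columns.
A column is \emph{mixed} for a block $B$ if it meets $B$ in one or two points.
A block is \emph{free} if it has at least five mixed columns.

The \emph{cell} of a free block $B$ consists of all blocks which agree with $B$ outside its first five mixed columns and meet each of these five columns in the same number of points as $B$.
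The cells have size $3^5=243$ and partition the set of free blocks.
Each cell is the join of five $(3,0)$-partitionable sets and a single block, so it is $(3,4)$-partitionable by Lemma~\ref{lem:basic}.

Let $\R$ be the set of blocks which are not free.
Then
\[
  \#\R\leq 2^7\sum_{j=0}^4\binom{M-1}{j}6^j\,2^{M-1-j}\leq 2^{M+6}v^4.
\]
By admissibility and the partitionability of the cells, $\partial_j\R$ is divisible by $3$ for all $j\leq4$.
We apply Lemma~\ref{lem:round} to $\R$ with $\alpha=\frac13$ to get $\R_1$, and to $\R\setminus\R_1$ with $\alpha=\frac12$ to get $\R_2$.
For $i\in\{1,2\}$ let $f_i=\frac13\R-\R_i$.
Since $f_2=\bigl(\frac12(\R-\R_1)-\R_2\bigr)-\frac12f_1$, the functions $\partial_jf_i$ are integral and satisfy
\[
  \|\partial_jf_i\|\leq\theta_i\binom{v}{j}\frac{k^j}{j!},\qquad\text{where }\theta_1=1,\ \theta_2=\tfrac32.
\]

We will construct functions $g_1$ and $g_2$ with values in $\{0,\pm1\}$ and $\partial_4g_i=\partial_4f_i$.
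Their supports will be disjoint, consist of free blocks, and together contain at most one block of each cell.
Such functions give the large set as follows.
Color $\R_1$, $\R_2$ and the rest of $\R$ with the colors $1$, $2$ and $3$, and color each cell according to a $(3,4)$-partition.
By permuting the colors within the cells, we arrange that a block with $g_i(B)=1$ has color $3$ and a block with $g_i(B)=-1$ has color $i$.
Then we exchange the colors $i$ and $3$ on the support of $g_i$.
This adds $g_i$ to the class of color $i$.
Now the colors $1$ and $2$ each cover every $4$-set exactly $\frac13\binom{v-4}{k-4}$ times, and therefore so does color $3$.

We build $g_1$ first and then $g_2$.
Starting from $g_i=0$, we carry out steps $j=0,\ldots,4$, where step $j$ achieves $\partial_j(f_i-g_i)=0$.
At the beginning of step $j$, the function $h=\partial_j(f_i-g_i)$ satisfies the assumptions of Lemma~\ref{lem:cubes}, so it is a sum of at most $c_j\|h\|$ anchored $j$-cubes.
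For each of these cubes $P$ in turn, we add a function $PF$ to $g_i$.
The set $F$ is chosen such that all blocks of $PF$ are free and lie in cells which have not been used so far.
As $P$ is anchored, the blocks of $PF$ have different intersections with $Q$, so they lie in different cells.
By \eqref{eq:cube}, the step achieves its goal, and it uses at most $\theta_i\mu_jk^j$ cubes, where
\[
  \mu_j=c_j\biggl(\frac{1}{j!}\binom{v}{j}+\sum_{l=0}^{j-1}\frac{2^l\mu_l}{(j-l)!}\biggr).
\]
So the total number of blocks used for $g_1$ and $g_2$ is at most $L=\frac52\sum_{j=0}^4 2^j\mu_jk^j$.

It remains to show that a suitable $F$ can always be found.
For a given $j$-cube $P$ there are $\binom{v-2j}{k-j}\geq\binom{v-8}{k-4}\geq\binom{3M-4}{M-4}$ candidates, and each block occurs in $PF$ for at most one of them.
Hence it is enough to check that
\begin{equation}\label{eq:room}
  2^{M+6}v^4+243L<\binom{3M-4}{M-4}.
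\end{equation}
For $M=27$ we have $v=85$, $k\leq31$ and
\[
  (\mu_0,\ldots,\mu_4)=(1,\ 86,\ 3915,\ 289870.5,\ 1832503450).
\]
Thus $L<6.8\cdot10^{16}$, and the left hand side of \eqref{eq:room} is less than $1.8\cdot10^{19}$.
The right hand side is $\binom{77}{23}>2.4\cdot10^{19}$.

For $M\geq81$ we have $v\geq247$, which gives $\mu_1\leq2v$, $\mu_2\leq v^2$, $\mu_3\leq v^3$ and $\mu_4\leq26v^4$.
As $k\leq v/2$, we get $243L\leq v^{10}$.
The right hand side of \eqref{eq:room} is at least $3^{M-4}$.
The inequality $2^{M+6}v^4+v^{10}<3^{M-4}$ holds for $M=81$, where the two sides are less than $6\cdot10^{35}$ and greater than $5\cdot10^{36}$, respectively.
It is preserved when $M$ is tripled.
\end{proof}

\section{Large sets on $30$ points}
There is too little room for the method of absorption on $30$ points.
Instead, we start from the orbits of a $3$-transitive group, as in \cite{LMW01,LOTW07}.

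\begin{proposition}\label{prop:30}
An $\LS[3](3,k,30)$ exists for each $k\in\{9,10,11,12\}$.
\end{proposition}

Let $V=\GF(29)\cup\{\infty\}$ and $G=\PGL(2,29)$, a group of order $24360$.
Every orbit of $G$ on $\binom{V}{k}$ is a $3$-design.
The \emph{weight} of a set of blocks is its size divided by $\#G$.
So an orbit whose stabilizers have order $h$ has weight $1/h$.
It is called \emph{regular} if $h=1$.
Each design of the large set must have the weight $\tau=\binom{30}{k}/(3\cdot24360)$, which is
\[
  195+\tfrac{65}{84},\qquad 411+\tfrac18,\qquad 747+\tfrac12,\qquad 1183+\tfrac{13}{24}
\]
for $k=9,10,11,12$, respectively.

We use the following classical facts about $G$, see \cite{COT06}.
An element of order other than $1$ or $29$ lies in a cyclic group of order $28$ or $30$.
A group of the first kind fixes two points and is regular on the others, and a group of the second kind is regular on $V$.
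There are $435$ and $406$ of these groups, forming one conjugacy class each.
Each of their nontrivial subgroups has a dihedral normalizer of order $56$ or $60$, respectively.
A subgroup of order prime to $29$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and all subgroups $A_4$ are conjugate.
No element of order $29$ stabilizes a block.

\begin{lemma}\label{lem:short}
There are more than $\frac52\tau$ regular orbits.
Furthermore, there are at least four orbits of weight $\frac13$ and two of weight $\frac14$ for $k=9$, at least two of weight $\frac18$ for $k=10$, at least two of weight $\frac12$ for $k=11$, and at least two of each of the weights $\frac13$, $\frac18$ and $\frac1{12}$ for $k=12$.
\end{lemma}

\begin{proof}
Each of the $841$ involutions stabilizes at most $2002$, $3003$, $4004$, $5005$ blocks for $k=9,10,11,12$, respectively.
Each of the $1247$ subgroups of order $3$, $5$ or $7$ stabilizes at most $210$ blocks.
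In each case, the total is less than $\binom{30}{k}/6$.
This proves the first statement.

For $k=11$, the only elements of prime order stabilizing a block are involutions with two fixed points.
So the stabilizer is a $2$-group.
It fixes a point of the block and is therefore cyclic, and it has no element of order $4$ because $11\equiv3\bmod4$.
An involution with two fixed points stabilizes $4004$ blocks, and at most $28$ of them lie in the same orbit.
So there are more than two orbits of weight $\frac12$.

For the other cases, let $Z\leq G$ be cyclic of order $d\in\{3,4,6\}$.
It has $10$, $7$ or $5$ orbits of length $d$, on which $N_G(Z)/Z$ acts as the symmetry group of a regular polygon.
For $d=4$, the reflections also interchange the two fixed points of $Z$.
So a $Z$-invariant block $B$ is a configuration of vertices of this polygon and fixed points.
Let $K$ be the stabilizer of $B$.
If $K$ is cyclic or dihedral, then $Z$ is its only cyclic subgroup of order $d$.
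In this case, $K/Z$ is the symmetry group of the configuration, and two such blocks lie in the same orbit only if their configurations are congruent.
Table~\ref{tbl:short} lists the configurations we need.

Otherwise, $K$ contains a subgroup $A_4$.
Its point stabilizers have order at most $2$, and its involutions fix at most six points altogether.
So its orbits have the lengths $6$, $12$ and $12$.
Hence $k=12$, the group $A_4$ is regular on $B$, and at most two orbits of $G$ are concerned.
This leaves at least four orbits from the last row of the table.

The other rows are not affected, since otherwise $d=4$ and $K=S_4$.
An element of order $4$ lies outside $\PSL(2,29)$, so $K\cap\PSL(2,29)=A_4$.
The involution of $K$ fixing a given point of $B$ is conjugate to $x\mapsto-x$ and thus lies in $\PSL(2,29)$.
This contradicts the regularity of $A_4$ on $B$.
\end{proof}

\begin{table}[htbp]
\centering
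\caption{Blocks with a prescribed stabilizer}\label{tbl:short}
\smallskip
\begin{tabular}{cclcc}
$k$ & $d$ & configuration & congruence classes & $\#K$\\
\hline
$9$ & $3$ & scalene triangle in the $10$-gon & $4$ & $3$\\
$9$ & $4$ & two vertices of the $7$-gon, one fixed point & $3$ & $4$\\
$10$ & $4$ & two vertices of the $7$-gon, both fixed points & $3$ & $8$\\
$12$ & $4$ & isosceles triangle in the $7$-gon & $3$ & $8$\\
$12$ & $6$ & two vertices of the $5$-gon & $2$ & $12$\\
$12$ & $3$ & asymmetric quadrangle in the $10$-gon & $6$ & $3$
\end{tabular}
\end{table}

For $k=9$, whole orbits are not enough.
The denominator of $\tau$ is divisible by $7$, but only one orbit has stabilizers of order divisible by $7$.
It is the orbit of the block
\[
  B_\emptyset=\{\infty,0,1,7,16,20,23,24,25\},
\]
which is invariant under $x\mapsto7x$.
We will imitate this orbit inside regular orbits by means of two trades through $B_\emptyset$.
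They are given by the following pairs $(a_s,b_s)$ for $s=1,\ldots,4$:
\begin{align*}
  \text{first trade:}\quad &(1,2),\ (7,21),\ (16,6),\ (20,13);\\
  \text{second trade:}\quad &(1,9),\ (7,11),\ (16,14),\ (25,3).
\end{align*}
For $i\in\{1,2\}$ and $I\subseteq\{1,2,3,4\}$, let $B^{(i)}_I$ arise from $B_\emptyset$ by replacing $a_s$ with $b_s$ for all $s\in I$, using the pairs of the $i$-th trade.
By \eqref{eq:cube},
\begin{equation}\label{eq:trade}
  \partial_3\sum_{I\neq\emptyset}(-1)^{\#I}B^{(i)}_I=-\partial_3B_\emptyset.
\end{equation}

\begin{lemma}\label{lem:regular}
The $30$ blocks $B^{(i)}_I$ with $I\neq\emptyset$ lie in $30$ different regular orbits.
\end{lemma}

\begin{proof}
Let $\ell:\GF(29)^*\to\mathbb{Z}/7\mathbb{Z}$ be the discrete logarithm to the base $2$, reduced modulo $7$.
We have $\ell(-x)=\ell(x)$ and
\[
\begin{array}{c|cccccccccccccc}
x&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
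\hline
\ell(x)&0&1&5&2&1&6&5&3&3&2&4&0&4&6
\end{array}
\]
For an $8$-subset $A$ of $V$, let $\delta(A)$ be the sum of $\ell(x-y)$ over all pairs $\{x,y\}\subseteq A\setminus\{\infty\}$.
In the homogeneous coordinates $(x,1)$ and $(1,0)$, this is the value of $\ell$ at the product of the $28$ determinants formed from two points of $A$.
Every point occurs in $7$ of them.
So rescaling a coordinate vector, or applying an invertible matrix to all of them, multiplies the product by a seventh power.
Hence $\delta$ is $G$-invariant.

We call the multiset of the nine values $\delta(B\setminus\{x\})$ with $x\in B$ the \emph{signature} of the block $B$.
For example, take $B^{(1)}_{\{1\}}$.
For $x=0,2,7,16,20,23,24,25$, the sums of the tabulated values $\ell(x-y)$ over the other finite points $y$ are $22,26,21,26,21,24,11,17$.
The sum over all pairs is $84$.
So the values $\delta(B\setminus\{x\})$ are $6,2,0,2,0,4,3,4$, and $0$ for $x=\infty$.

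The $30$ signatures are given in Table~\ref{tbl:sig}.
They are pairwise different, so the orbits are different.
Suppose that an element of prime order $p$ stabilizes a block of size $9$.
Then $p\in\{2,3,7\}$.
For $p=2$, it fixes exactly one point of the block, so exactly one value has odd multiplicity in the signature.
For $p=3$ all multiplicities are divisible by $3$, and for $p=7$ some multiplicity is at least $7$.
But every signature in the table has at least three odd multiplicities, a multiplicity equal to $1$, and no multiplicity above $4$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Signatures of the blocks $B^{(i)}_I$}\label{tbl:sig}
\smallskip
\begin{tabular}{ccc|ccc}
$I$ & $i=1$ & $i=2$ & $I$ & $i=1$ & $i=2$\\
\hline
1   & 000223446 & 022333456 & 12   & 000114456 & 012356666\\
2   & 000112235 & 001122456 & 13   & 012334456 & 011113356\\
3   & 000123555 & 011222445 & 14   & 022234456 & 123345566\\
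4   & 011222256 & 012233566 & 23   & 000024456 & 011456666\\
123 & 001222446 & 111234556 & 24   & 000122466 & 112333456\\
124 & 112455566 & 133345556 & 34   & 011122455 & 012244456\\
134 & 001123446 & 234555666 & 1234 & 112234456 & 012244555\\
234 & 011222346 & 002344456 &      &           &
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:30}]
It suffices to find two disjoint $3$-designs whose weights are at most $\tau$ and congruent to $\tau$ modulo $1$, and which together meet at most $30$ regular orbits.
Indeed, by Lemma~\ref{lem:short} there are more than $2\tau+30$ regular orbits.
So both designs can be filled up to weight $\tau$ with unused regular orbits, and the remaining blocks form the third design.

For $k=10$ and $k=11$, each of the two designs is a single orbit of weight $\frac18$ or $\frac12$, respectively.
For $k=12$, each is a union of three orbits, of total weight $\frac13+\frac18+\frac1{12}=\frac{13}{24}$.

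Let $k=9$.
Let $Z$ be the group of order $7$ generated by $x\mapsto7x$, and let $\Gamma$ contain one element of each coset $gZ$ in $G$.
As $Z$ stabilizes $B_\emptyset$, we have
\[
  \sum_{g\in\Gamma}gB_\emptyset=\frac17\sum_{g\in G}gB_\emptyset,
\]
so $\partial_3$ maps this sum to a constant function.
Let $\mathcal{O}_i$ be the union of the orbits of the eight blocks $B^{(i)}_I$ with $\#I$ odd, and put
\[
  \D_i=\mathcal{O}_i+\sum_{g\in\Gamma}\sum_{I\neq\emptyset}(-1)^{\#I}gB^{(i)}_I.
\]
By Lemma~\ref{lem:regular}, all the blocks $gB^{(i)}_I$ are different, and those with $\#I$ even lie outside $\mathcal{O}_1\cup\mathcal{O}_2$.
So $\D_1$ and $\D_2$ are disjoint sets of blocks within $30$ regular orbits.
By \eqref{eq:trade}, the function $\partial_3\D_i=\partial_3\mathcal{O}_i-\partial_3\sum_{g\in\Gamma}gB_\emptyset$ is constant.
Hence $\D_i$ is a $3$-design of weight $8-\frac17$.
To each of $\D_1$ and $\D_2$ we add one orbit of weight $\frac14$ and two orbits of weight $\frac13$.
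The resulting weight is $8-\frac17+\frac14+\frac23=8+\frac{65}{84}$.
\end{proof}

\section{The admissible large sets}
We now combine the two constructions with the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathrm{E}(t,M)$ denote the statement that an $\LS[3](t,k,M+t)$ exists for all $t<k<M$.
By Lemma~\ref{lem:adm} and Proposition~\ref{prop:rec}, it is enough to prove $\mathrm{E}(t,M)$ for all powers $M>t+1$ of $3$.
For $t\geq1$ and $M>t+1$, taking derived and residual large sets shows that $\mathrm{E}(t,M)$ implies $\mathrm{E}(t-1,M)$.
The statement $\mathrm{E}(1,3)$ holds, since the complete graph on four points splits into three perfect matchings.
So only $t\in\{3,4\}$ and $M\geq9$ remain.

Large sets $\LS[3](4,5,13)$ and $\LS[3](4,6,13)$ are known, see \cite{KMO93} for the first one and \cite{KT06} for both.
Together with their duals, they give $\mathrm{E}(4,9)$ and therefore $\mathrm{E}(3,9)$.

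Now assume $\mathrm{E}(t,M)$, and let $t<k<3M$.
If the remainder of $k$ modulo $M$ exceeds $t$, then an $\LS[3](t,k,3M+t)$ exists by Proposition~\ref{prop:rec}.
Otherwise $k=M+j$ or $k=2M+j$ with $0\leq j\leq t$, and the block size $2M+j$ is dual to $M+t-j$.
So $\mathrm{E}(t,3M)$ follows from the existence of the root cases
\[
  \LS[3](t,M+j,3M+t),\qquad 0\leq j\leq t.
\]
For $M\geq27$, they exist by Proposition~\ref{prop:large}, where we take residual large sets if $t=3$.
For $M=9$, they exist by Proposition~\ref{prop:30} if $t=3$, and by assumption if $t=4$.
\end{proof}

\begin{remark}
The treatment of $k=9$ does not depend on the particular group.
Suppose that a $t$-transitive group stabilizes a block $B$ by a subgroup of order $h$, and that the other blocks of some $(t+1)$-cube through $B$ lie in different regular orbits.
Then the same construction cuts these orbits into two $t$-designs whose weights are congruent to $\pm1/h$ modulo $1$.
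In this way, orbits can be used for large sets even if no invariant large set exists.
\end{remark}

Table~\ref{tbl:roots} summarizes where the root cases come from.
The case $t=2$ follows from $t=3$.
For $t\leq4$, the smallest admissible parameter set left open by our results is $\LS[3](4,9,31)$.
For larger $t$, the first admissible parameter set is $\LS[3](5,6,14)$, whose existence is unknown to us.

\begin{table}[htbp]
\centering
\caption{The root cases of $\LS[3](t,k,v)$}\label{tbl:roots}
\smallskip
\begin{tabular}{c|ccc}
 & $v=9+t$ & $v=27+t$ & $v=3^n+t$, $n\geq4$\\
\hline
$t=3$ & known & Proposition~\ref{prop:30} & Proposition~\ref{prop:large}\\
$t=4$ & known & open ($9\leq k\leq13$) & Proposition~\ref{prop:large}
\end{tabular}
\end{table}

\end{document}
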